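\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
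\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\defi}[1]{\textsf{#1}}
\numberwithin{equation}{section}

\title{Higher Weierstrass points ramify at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fields generated by the higher order Weierstrass points of a curve over a number field. In 1990 Silverman showed that for a hyperelliptic curve these points generate an extension ramified at all but finitely many primes. We prove that for \emph{every} curve of genus at least \(2\) the extension is infinitely wildly ramified at \emph{every} prime. At an odd prime \(p\) of good reduction we also show that unramified Weierstrass points are rare: if \(2n-1\) is a power of \(p\), then the number of unramified Weierstrass points of order \(n\) is bounded independently of \(n\).
\end{abstract}
\maketitle

\section{Introduction}

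A curve of genus at least \(2\) has no group law, but it does have a natural substitute for torsion points. Let \(C\) be a smooth projective geometrically integral curve of genus \(g\) over a number field \(K\). Let \(\calM\) be a line bundle on \(C\) of degree at least \(2g-1\), and put
\[
r=r(\calM):=h^0(C,\calM)=\deg\calM-g+1 .
\]
A point \(x\in C(\overline K)\) is a \defi{Weierstrass point} of \(\calM\) if some nonzero section of \(\calM\) vanishes to order at least \(r\) at \(x\). These points form a finite Galois stable set \(W(\calM)\). They carry positive integer weights \(\wt(x)\) whose sum is \(gr^2\). On an elliptic curve \(W(\calM)\) is a coset of the \(r\)-torsion subgroup. For this reason Mumford~\cite{Mumford} proposed the points of \(W(\omega_C^{n})\), the \defi{Weierstrass points of order \(n\)}, as the analogue of torsion points in higher genus.

The torsion points of an elliptic curve generate an extension that is wildly ramified at every prime, because the Weil pairing places all roots of unity in it. No such pairing is available for Weierstrass points. Silverman~\cite{Silverman} nevertheless proved that when \(C\) is hyperelliptic, the Weierstrass points of all orders generate an infinite extension of \(K\) that is ramified at all but finitely many primes. To our knowledge, the corresponding question for arbitrary curves has remained open. We answer it, with no exceptional primes.

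\begin{theorem}\label{thm:IntroEveryPrime}
Let \(C/K\) be a curve of genus \(g\geq2\) and let \(\calL\) be a line bundle on \(C\) of positive degree, for instance \(\calL=\omega_C\). The extension of \(K\) generated by the Weierstrass points of the powers of \(\calL\) is infinitely wildly ramified at \textbf{every} finite place.

Precisely, for each place \(v\) of residue characteristic \(p\) and each \(j\geq1\), there are an integer \(n\) and a point \(x\in W(\calL^n)\) such that \(K(x)/K\) has ramification index divisible by \(p^j\) at some place above \(v\).
\end{theorem}

Theorem~\ref{thm:IntroEveryPrime} produces some highly ramified Weierstrass points. At places of good reduction we can say what happens for most of them. Fix an embedding \(\overline K\hookrightarrow\overline{K}_v\) and write \(e_v(x)\) for the ramification index of \(K_v(x)/K_v\).

\begin{theorem}\label{thm:IntroAverage}
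Let \(C/K\) be a curve of genus \(g\geq 2\) with good reduction at a place \(v\) of residue characteristic \(p\). There is a constant \(c=c(C,v)\) with the following property. If \(\calM\) is a line bundle on \(C\) of degree at least \(2g-1\) and \(k=\ord_p r(\calM)\), then
\[
\frac{1}{g\,r(\calM)^2}\sum_{x\in W(\calM)}\frac{\wt(x)}{e_v(x)}\;\leq\; c\,\frac{k+1}{p^k}.
\]
\end{theorem}

In other words, a typical Weierstrass point has ramification index at least a constant times \(p^k/(k+1)\). If the prime factors of \(r(\calM)\) are restricted, then the number of unramified points is bounded.

\begin{theorem}\label{thm:IntroBounded}
Let \(C\), \(v\), and \(p\) be as in Theorem~\ref{thm:IntroAverage} and let \(S\) be a finite set of primes. There are constants \(c\) and \(k_0\) such that
\[
\#\{x\in W(\calM): e_v(x)=1\}\leq c
\]
whenever \(p^{k_0}\) divides \(r(\calM)\) and all prime factors of \(r(\calM)\) lie in \(S\).
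\end{theorem}

\begin{cor}\label{cor:Pluricanonical}
Let \(C/K\) be a curve of genus \(g\geq2\) with good reduction at a place \(v\) of odd residue characteristic \(p\). As \(n\geq2\) ranges over the integers for which \(2n-1\) is a power of \(p\):
\begin{enumerate}[label=\textup{(\roman*)}]
\item the extension \(K(x)/K\) is ramified at \(v\) for all but \(O(1)\) points \(x\in W(\omega_C^n)\);
\item the set \(W(\omega_C^n)\) consists of \(O(n\log n)\) Galois orbits.
\end{enumerate}
\end{cor}

\begin{proof}
We have \(r(\omega_C^n)=(2n-1)(g-1)\). Part (i) follows from Theorem~\ref{thm:IntroBounded}, with \(S\) the set of primes dividing \(p(g-1)\). The orbit of \(x\) under the inertia group at \(v\) has \(e_v(x)\) elements. Each Galois orbit therefore contributes at least \(1\) to the sum in Theorem~\ref{thm:IntroAverage}, which gives (ii).
\end{proof}

\begin{remarks}\hfill
\begin{enumerate}[label=(\roman*)]
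\item Theorem~\ref{thm:IntroEveryPrime} includes the places above \(2\) and the places of bad reduction.
\item The proof of Theorem~\ref{thm:IntroAverage} is also valid in genus \(1\), and there the bound has the right order of magnitude. If \(K_v/\Q_p\) is unramified and \(C\) is the canonical lift of an ordinary elliptic curve, then \(C[p^k]\simeq\mu_{p^k}\times\Z/p^k\Z\) as a module over inertia. The average of \(1/e_v(x)\) over \(C[r]\) is then exactly \((k+1)/p^k\).
\item The same example has \(p^k\) unramified points of order dividing \(p^k\). Thus Theorem~\ref{thm:IntroBounded} fails in genus \(1\).
\end{enumerate}
\end{remarks}

All three proofs start from the theta divisor \(\Theta\subset\Pic^{g-1}_C\). A point \(x\) lies in \(W(\calM)\) exactly when \([\calM(-rx)]\in\Theta\). For Theorem~\ref{thm:IntroEveryPrime} we take \(\calM=\calL^n\) and let \(n\) tend to \(0\) \(p\)-adically. On a residue disc, the equation for the Weierstrass points then converges to a linear combination of abelian integrals with algebraic coefficients. We show that the slopes of its Newton polygon have arbitrarily large powers of \(p\) in their denominators.

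For Theorems~\ref{thm:IntroAverage} and~\ref{thm:IntroBounded} it is \(r\) that is \(p\)-adically small. The Weierstrass points should then collide in large clusters modulo \(p\), but their equation may vanish identically modulo \(p\). We use a form of the Manin--Mumford conjecture to bound this vanishing, and to show that an unramified Weierstrass point reduces to a torsion point of controlled order on a quotient of the Jacobian.

\subsection{Related work}

\subsubsection{Weierstrass points as torsion points}
Neeman~\cite{Neeman-Distribution}, following Mumford, proved that higher order Weierstrass points equidistribute on a compact Riemann surface. Amini~\cite{Amini} obtained a nonarchimedean analogue, and Burnol~\cite{Burnol} studied their heights by Arakelov theory. The closest result to ours is Silverman's theorem for hyperelliptic curves~\cite{Silverman}. That paper also proves a finiteness theorem for integral Weierstrass points on hyperelliptic curves, a question that we do not address.

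\subsubsection{Weierstrass points in characteristic \(p\)}
In positive characteristic it can happen that every point of a curve satisfies the vanishing condition above; see~\cite{Neeman-CharP,SV}. This is the source of the vanishing modulo \(p\) just mentioned. The Wronskian of Hasse derivatives used in Lemma~\ref{lem:NoCancellation} is a standard tool in that theory.

\subsubsection{\(p\)-adic approaches to the Manin--Mumford conjecture}
Raynaud~\cite{Raynaud} studied the unramified \(p\)-divisible points on a curve in an abelian variety. Hrushovski~\cite{Hrushovski} introduced the use of the characteristic polynomial of Frobenius as a difference equation, and Pink and Roessler~\cite{PR} recast his argument in terms of invariant subvarieties. Scanlon~\cite{Scanlon} combined the difference equation with a passage to the limit to bound \(p\)-adic distances from torsion points. Section~\ref{sec:MM} adapts this method. Counting zeros of abelian integrals on residue discs, and reading off ramification from their Newton polygons, are ideas of Coleman~\cite{Coleman-Chabauty,Coleman-Ramified}.

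\subsection{Outline}
Section~\ref{sec:MM} proves the form of the Manin--Mumford conjecture that we need. In Section~\ref{sec:Relating} we apply it to Weierstrass points and prove Theorems~\ref{thm:IntroAverage} and~\ref{thm:IntroBounded}. Section~\ref{sec:Realizing} contains the proof of Theorem~\ref{thm:IntroEveryPrime}. It does not depend on Sections~\ref{sec:MM} and~\ref{sec:Relating}.

\subsection{Notation}\label{sec:Notation}
The rest of the paper is local. We write \(F\) for a finite extension of \(\Q_p\), with ring of integers \(\OO\), uniformizer \(\varpi\), residue field \(\F\), and absolute ramification index \(e_F\). The valuation on \(\overline F\) is normalized by \(\val(p)=1\), and \(|\cdot|=p^{-\val(\cdot)}\). We write \(F^{\ur}\) for the maximal unramified extension and \(R\) for its ring of integers. A bar over a point or a function denotes reduction. For a point \(x\) over \(\overline F\), we let \(e(x)\) be the ramification index of \(F(x)/F\).

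Let \(C/F\) be a curve of genus \(g\geq 2\) with a point \(x_*\in C(F)\), and let \(J\) be its Jacobian. We use \((g-1)x_*\) to identify \(\Pic_C^{g-1}\) with \(J\), so that \(\Theta\) is an irreducible ample divisor on \(J\). For \(\calM\) and \(r\) as above, put
\[
\phi_{\calM}\colon C\to J,\qquad x\mapsto[\calM(-rx)].
\]
The image is not contained in \(\Theta\), because the Wronskian of a basis of \(H^0(C,\calM)\) is nonzero in characteristic \(0\). The divisor \(\phi_\calM^*\Theta\) has degree \(gr^2\) and support \(W(\calM)\), and \(\wt(x)\) is its multiplicity at \(x\).

Let \(\calJ\) be the N\'eron model of \(J\). The closure of \(\Theta\) in \(\calJ\) is a Cartier divisor, and \(\theta\) denotes an equation for it on an affine open set \(\calV\subset\calJ\). Let \(\partial_1,\dots,\partial_g\) be a basis of \(\Lie J\), viewed as invariant vector fields. For an integral point \(b\) of \(\calV\) we have Taylor's formula
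\begin{equation}\label{eq:Taylor}
\theta(b+\exp y)=\sum_{\mu\in\Z_{\geq0}^g}\frac{\partial^\mu\theta(b)}{\mu!}\,y^\mu .
\end{equation}
It holds formally, and it converges on a polydisc around \(y=0\) that is independent of \(b\). If the \(\partial_a\) lie in \(\Lie\calJ\), then the \(\partial^\mu\theta\) are regular on \(\calV\).

A \defi{chart} is a smooth affine \(\OO\)-scheme \(U=\Spec A\) whose generic fiber is open in \(C\), together with an \'etale coordinate \(u\in A\). We write \(D_i\colon A\to A\) for the Hasse derivatives with respect to \(u\). For \(x_0\in U(R)\), the function \(t=u-u(x_0)\) identifies the residue disc of \(x_0\) with the open unit disc, and \(f\in A\) has expansion \(\sum_iD_if(x_0)t^i\). Given a morphism \(\psi\colon U\to\calJ\), let \(w\in \Lie\calJ\otimes A\) be its derivative with respect to \(u\), translated to the origin. On the residue disc of \(x_0\) we then have
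\begin{equation}\label{eq:Log}
\log\bigl(\psi(x)-\psi(x_0)\bigr)=\sum_{j\geq1}\lambda_j(x_0)\,t^j,\qquad \lambda_j:=\frac{D_{j-1}w}{j}.
\end{equation}

\section{The Manin--Mumford conjecture modulo powers of \texorpdfstring{\(p\)}{p}}\label{sec:MM}

In this section and the next, we assume that \(C\) has a smooth proper model \(\calC/\OO\) and that all abelian subvarieties of \(J_{\overline F}\) are defined over \(F\). For such a subvariety \(B\) we write \(\pi_B\colon J\to J/B\) for the quotient map. It extends to the N\'eron models, which are abelian schemes.

We show that an unramified point that is highly divisible by \(p\) and lies very close to \(\Theta\) must lie close to a coset contained in \(\Theta\).

\begin{prop}\label{prop:MM}
There are positive integers \(k_0,s_0,m\) and a finite set \(\mathcal B\) of abelian subvarieties of \(J\), each having a translate contained in \(\Theta\), with the following property. If
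\[
a\in J(F),\qquad z\in p^{k_0}J(F^{\ur}),\qquad \val\theta(a+z)\geq s_0,
\]
then \(m\,\pi_B(z)\) reduces to \(0\) for some \(B\in\mathcal B\).
\end{prop}

The input is the following description of invariant subvarieties.

\begin{theorem*}[Pink--Roessler~\cite{PR}; see also~\cite{Roessler}]
Let \(G\) be an abelian variety over an algebraically closed field of characteristic \(0\). Let \(M\) be an \(n\times n\) integer matrix whose complex eigenvalues all have absolute value greater than \(1\). Then every reduced closed subscheme \(V\subset G^n\) with \(M(V)=V\) is a finite union of torsion translates of abelian subvarieties.
\end{theorem*}

\subsection{Proof of Proposition~\ref{prop:MM}}
List as \(B_1,B_2,\dots\), with repetitions allowed, the abelian subvarieties of \(J\) that have a translate contained in \(\Theta\). Suppose that the proposition is false. Then for every \(i\geq1\) there are \(a_i\in J(F)\) and \(z_i\in p^iJ(F^{\ur})\) such that
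\begin{equation}\label{eq:BadSequence}
\val\theta(a_i+z_i)\geq i,\qquad\text{and}\qquad i!\,\pi_{B_j}(\bar z_i)\neq0\quad\text{for all }j\leq i.
\end{equation}

Fix a nonprincipal ultrafilter on \(\Z_{>0}\). Let \(\widetilde R\) be the ring of sequences in \(R\), modulo those that tend to \(0\) along the ultrafilter. This is an integral domain containing \(\OO\). The Frobenius automorphism \(\sigma\in\Gal(F^{\ur}/F)\) acts on it termwise and fixes \(\OO\). The points \(z_i\in\calJ(R)\) define a point \(z\in\calJ(\widetilde R)\). Since \(J(F)\) is compact, the \(a_i\) converge along the ultrafilter to some \(a\in J(F)\). By~\eqref{eq:BadSequence}, the point \(a+z\) lies on \(\Theta\).

Let \(P\in\Z[T]\) be the characteristic polynomial of Frobenius on \(\calJ_\F\). It is monic of degree \(2g\), and its roots have absolute value \((\#\F)^{1/2}>1\). The operator \(P(\sigma)\) maps \(J(F^{\ur})\) into the kernel of reduction. Hence \(P(\sigma)z_i\) lies in \(p^i\) times that kernel, and so \(P(\sigma)z=0\).

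View \(\mathbf z=(z,\sigma z,\dots,\sigma^{2g-1}z)\) as a point of \(J^{2g}\) over the fraction field of \(\widetilde R\). Let \(V\) be the smallest closed \(F\)-subvariety containing it. Then \(V\) is also the smallest one containing \(\sigma\mathbf z\). If \(M\) is the companion matrix of \(P\), then \(\sigma\mathbf z=M\mathbf z\), and therefore \(M(V)=V\). By the theorem above, \(V_{\overline F}\) is a finite union of torsion translates. So is its first projection \(V_1\), which is the smallest closed \(F\)-subvariety containing \(z\).

Since \(a\) is \(F\)-rational, we have \(a+V_1\subset\Theta\). Thus \(z\) lies on a torsion translate of some \(B_j\), and \(m\,\pi_{B_j}(z)=0\) for some \(m\geq1\). It follows that \(m\,\pi_{B_j}(z_i)\) tends to \(0\) along the ultrafilter. This contradicts~\eqref{eq:BadSequence}.\qed

\subsection{Torsion points on the special fiber}
For Theorem~\ref{thm:IntroBounded} we also need a finiteness statement in characteristic \(p\), due to Boxall~\cite{Boxall}. We recall the proof, in order to make clear that \(p\) may belong to \(S\).

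\begin{lemma}\label{lem:Boxall}
Let \(G\) be an abelian variety over \(\overline{\F}_p\) and let \(X\subset G\) be an irreducible curve that is not a translate of an elliptic curve. For a finite set of primes \(S\), only finitely many points of \(X\) have order divisible only by primes in \(S\).
\end{lemma}

\begin{proof}
The group of points of \(G\) that stabilize \(X\) is finite. After dividing by it we may assume that it is trivial. Let \(G_S\subset G(\overline\F_p)\) be the \(S\)-primary subgroup. Choose a finite field of definition for \(G\), for \(X\), and for all points of order dividing \(\ell^2\) with \(\ell\in S\), and let \(\varphi\) be its Frobenius.

If \(\psi\) is a power of \(\varphi\) and \(\ell\in S\), then \(1+\psi+\dots+\psi^{\ell-1}\) acts on \(G_S\) as \(\ell\) times an automorphism. So \((\psi^\ell-1)Q\) has the same order as \(\ell(\psi-1)Q\) for all \(Q\in G_S\). Consequently, if \(Q\in X\cap G_S\) is not fixed by \(\varphi\), then \(\tau=\psi Q-Q\) has prime order for a suitable power \(\psi\) of \(\varphi\). The point \(Q\) lies in the finite set \(X\cap(X-\tau)\), and there are only finitely many possibilities for \(\tau\).
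\end{proof}

\section{Relating unramified Weierstrass points to torsion cosets}\label{sec:Relating}

The goal of this section is to prove Theorems~\ref{thm:IntroAverage} and~\ref{thm:IntroBounded}. We keep the assumptions of Section~\ref{sec:MM}. Put \(\iota(x)=[x_*-x]\). For a line bundle \(\calM\) on \(C\) we have
\[
\phi_\calM=a+r\iota\quad\text{for some }a\in J(F),
\]
and we set \(k=\ord_pr\). Cover \(\calC\) by finitely many charts and \(\calJ\) by finitely many open sets \(\calV\), and let \(\partial_1,\dots,\partial_g\) be an \(\OO\)-basis of \(\Lie\calJ\). For \(x_0\in\calC(R)\), the Weierstrass points in the residue disc of \(x_0\) are the zeros, with multiplicity, of the integral power series
\[
f(t)=\sum_{j\geq0}f_jt^j:=\theta(\phi_\calM(x)).
\]
Constants in this section are independent of \(\calM\) and of \(x_0\).

\subsection{Weierstrass points come in clusters}

\begin{prop}\label{prop:Clusters}
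Let \(k_0\) and \(s_0\) be as in Proposition~\ref{prop:MM}. If \(k\geq k_0\), then every residue disc that meets \(W(\calM)\) contains Weierstrass points of total weight at least \(p^{k-s_0}\).
\end{prop}

\begin{proof}
Let \(e_Fs\) be the multiplicity of the special fiber in the pullback of the closure of \(\Theta\) to \(\calC\). Then \(\min_j\val(f_j)=s\) in every residue disc. We claim that \(s<s_0\).

If not, then Proposition~\ref{prop:MM} applies to \(z=r\iota(x)\) for every \(x\in\calC(R)\). Every \(\bar x\in\calC(\overline\F)\) then satisfies
\begin{equation}\label{eq:TorsionCondition}
mr\,\pi_B(\iota(\bar x))=0\quad\text{for some }B\in\mathcal B.
\end{equation}
But \(\iota(\calC_\F)\) generates \(\calJ_\F\) and \(B\neq J\), so \(\pi_B\circ\iota\) is nonconstant on \(\calC_\F\). Hence~\eqref{eq:TorsionCondition} has only finitely many solutions, which proves the claim.

For an invariant differential \(\eta\) on \(\calJ\) we have \(\phi_\calM^*\eta=r\,\iota^*\eta\). These differentials generate \(\Omega_{\calJ/\OO}\), so \(f'(t)\) is divisible by \(r\). That is, \(\val(jf_j)\geq k\) for all \(j\). The number \(N\) of zeros of \(f\) in the open unit disc is the least index with \(\val(f_N)=s\). If \(N>0\), then \(\val(N)\geq k-s\), and so \(N\geq p^{k-s_0}\).
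\end{proof}

\subsection{A cluster does not concentrate near its center}

\begin{prop}\label{prop:Spread}
There are constants \(c\), \(d\), and \(k_1\) such that the following hold when \(k\geq k_1\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:Coefficient} There is an index \(j\leq d\) with \(\val(f_j)\leq c(k+1)\).
\item\label{it:Zeros} The series \(f\) has at most \(d\) zeros with \(|t|\leq|\varpi|\).
\end{enumerate}
\end{prop}

The reason is that \(f\) is well approximated by a polynomial of bounded degree in the abelian integrals
\[
L(t)=(L_1(t),\dots,L_g(t)):=\log\bigl(\iota(x)-\iota(x_0)\bigr).
\]
For a polynomial \(Q\) over \(\overline F\), write \(|Q|\) for the largest absolute value of a coefficient.

\begin{lemma}\label{lem:Independence}
For every \(d_1\) there are \(d_2\) and \(\varepsilon>0\) with the following property. For every \(x_0\in\calC(R)\) and every \(Q\in\overline F[y_1,\dots,y_g]\) of degree at most \(d_1\), some coefficient of \(Q(L(t))\) of index at most \(d_2\) has absolute value at least \(\varepsilon|Q|\).
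\end{lemma}

\begin{proof}
For any base point in \(C(\overline F)\), the series \(L_1,\dots,L_g\) are algebraically independent over \(\overline F\). Indeed, embed \(\overline F\) in \(\C\). By analytic continuation, a polynomial relation between the \(L_a\) would vanish on the period lattice of \(J\), which is Zariski dense in \(\C^g\).

Work in one chart \(\Spec A\). By~\eqref{eq:Log}, the coefficient of \(t^j\) in \(L^\mu\) is the value at \(x_0\) of an element \(\lambda_{\mu,j}\in A[1/p]\). By the previous paragraph, the matrix \((\lambda_{\mu,j})_{|\mu|\leq d_1,\,j\geq0}\) has linearly independent rows at every closed point of \(\Spec A[1/p]\). So finitely many of its maximal minors generate the unit ideal. Every element of \(A[1/p]\) is bounded on the \(R\)-points of the chart. Hence at each such point one of these minors has absolute value at least a fixed positive constant. The lemma follows from Cramer's rule.
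\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Spread}]
The functions \(\partial^\mu\theta\) have no common zero on the generic fiber of \(\calV\), so finitely many of them generate the unit ideal there. Thus there is an integer \(d_1\) such that
\[
\max_{|\mu|\leq d_1}|\partial^\mu\theta(b)|\gg1\qquad\text{for all }b\in\calV(R).
\]
Take \(b=\phi_\calM(x_0)\). By~\eqref{eq:Taylor},
\[
f(t)=\sum_\mu\frac{\partial^\mu\theta(b)}{\mu!}\,r^{|\mu|}L(t)^\mu .
\]
Let \(Q(L(t))\) be the sum of the terms with \(|\mu|\leq d_1\). Then \(|Q|\gg|r|^{d_1}\).

Put \(\rho=|\varpi|^{1/2}\) and \(\|\sum c_it^i\|=\max_i|c_i|\rho^i\). By~\eqref{eq:Log} we have \(\|L_a\|\ll1\). Since \(|1/\mu!|\leq p^{|\mu|}\), for large \(k\) we obtain
\[
\|f-Q(L)\|\ll|r|^{d_1+1}\ll|r|\,|Q|.
\]
Combining this with Lemma~\ref{lem:Independence}, we find that for large \(k\)
\[
\|f\|\ll|Q|,\qquad\text{and}\qquad|f_j|\gg|Q|\ \text{ for some }j\leq d_2 .
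\]
The second estimate gives \(|f_j|\gg|r|^{d_1}\), which is~\ref{it:Coefficient}.

The number \(N\) of zeros of \(f\) with \(|t|\leq\rho^2\) is the largest index maximizing \(|f_N|\rho^{2N}\). Therefore
\[
|Q|\ll|f_j|\rho^{2j}\leq|f_N|\rho^{2N}\leq\|f\|\rho^N\ll|Q|\rho^N.
\]
So \(N\) is bounded, which is~\ref{it:Zeros}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:IntroAverage} and~\ref{thm:IntroBounded}}
Let \(F\) be a finite extension of \(K_v\) over which \(C\) has a rational point and the assumptions of Section~\ref{sec:MM} hold. Since \(e(x)\leq e_v(x)\), it suffices to prove both theorems with \(e(x)\) in place of \(e_v(x)\).

\begin{proof}[Proof of Theorem~\ref{thm:IntroAverage}]
The left hand side is at most \(1\), so we may assume that \(k\geq\max(k_0,k_1)\). By Proposition~\ref{prop:Clusters}, at most \(gr^2p^{s_0-k}\) residue discs meet \(W(\calM)\). It remains to show that each of them contributes \(O(k+1)\) to the sum.

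Let \(\nu_1\geq\dots\geq\nu_N>0\) be the valuations of the zeros of \(f\) in the open unit disc, and let \(j\leq d\) be the index given by Proposition~\ref{prop:Spread}\ref{it:Coefficient}. The Newton polygon of \(f\) shows that
\[
\sum_{i>j}\nu_i\leq\val(f_j)\leq c(k+1).
\]
Since \(x_0\) is unramified, a point \(x\) of the disc satisfies \(\val t(x)\geq1/(e_F\,e(x))\). The disc therefore contributes at most \(d+e_Fc(k+1)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IntroBounded}]
Assume that \(k\geq\max(k_0,k_1)\) and let \(x\in W(\calM)\cap C(F^{\ur})\). By Proposition~\ref{prop:MM}, the point \(\bar x\) satisfies~\eqref{eq:TorsionCondition}.

The divisor \(\Theta\) is irreducible and ample and \(g\geq2\), so it is not a translate of an abelian subvariety. Hence \(\dim J/B\geq2\) for all \(B\in\mathcal B\). The curve \(\pi_B(\iota(\calC_\F))\) passes through the origin and generates the reduction of \(J/B\), so it is not a translate of an elliptic curve. Apply Lemma~\ref{lem:Boxall} to this curve, with \(S\) enlarged to contain the prime factors of \(m\). We conclude that \(\bar x\) lies in a finite set that does not depend on \(\calM\).

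In each of the corresponding residue discs, the unramified points satisfy \(|t|\leq|\varpi|\). By Proposition~\ref{prop:Spread}\ref{it:Zeros}, at most \(d\) of them are Weierstrass points.
\end{proof}

\section{Realizing wild ramification at every place}\label{sec:Realizing}

In this section we make no assumption on the reduction of \(C\). We prove the following local statement, and deduce Theorem~\ref{thm:IntroEveryPrime} from it in Section~\ref{sec:ProofOfMain}.

\begin{theorem}\label{thm:Local}
Let \(C/F\) be a curve of genus \(g\geq2\) with \(C(F)\neq\emptyset\). Assume that \(C\) has a regular semistable model \(\calC/\OO\) whose special fiber has geometrically irreducible components. Let \(\calL\) be a line bundle on \(C\) of degree \(\delta>0\). Then \(\ord_pe(x)\) is unbounded as \(x\) ranges over the Weierstrass points of the powers of \(\calL\).
\end{theorem}

Define maps \(C\to J\) by \(\phi_0(x)=[(g-1)x]\) and \(\xi(x)=[\calL(-\delta x)]\). Since \(r(\calL^n)=n\delta-g+1\), we have
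\begin{equation}\label{eq:Linear}
\phi_{\calL^n}=\phi_0+n\xi .
\end{equation}
The point of this formula is that the image of \(\phi_0\) lies \emph{inside} \(\Theta\).

\subsection{The limiting equation}\label{sec:Limit}
By the N\'eron mapping property, \(\phi_0\) and \(\xi\) extend to the smooth locus of \(\calC\).

\begin{lemma}
The map \(\xi\) is nonconstant on some component \(Z\) of the smooth locus of \(\calC_\F\).
\end{lemma}

\begin{proof}
The identity component of \(\calJ\) is \(\Pic^0_{\calC/\OO}\), and its special fiber is a semiabelian variety of dimension \(g\)~\cite[Chapter~9]{BLR}. The group of geometric points of this fiber is nonzero and divisible. It is generated by the classes \([\bar x'-\bar x]\), where \(\bar x,\bar x'\) are smooth points of the same component. So the classes \(\xi(\bar x)-\xi(\bar x')=\delta[\bar x'-\bar x]\) cannot all vanish.
\end{proof}

Choose a chart \(U=\Spec A\subset\calC\) whose special fiber is a nonempty open subset of \(Z\). We take it small enough that \(\phi_0(U)\) lies in an open set \(\calV\) on which we have an equation \(\theta\). We extend \(\val\) to \(A[1/p]\) by means of the order of vanishing along \(Z\). The valuation of a vector is the minimum of the valuations of its entries. Let \(w\) and \(\lambda_j\) be as in~\eqref{eq:Log}, for \(\psi=\xi\).

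\begin{lemma}\label{lem:Gauss}
The linear map \(\Lie J\to A[1/p]\) given by \(\partial\mapsto\phi_0^*(\partial\theta)\) is injective.
\end{lemma}

\begin{proof}
The components of \(w\,du\) form a basis of \(H^0(C,\omega_C)\). So the derivatives \(w,w',\dots,w^{(g-1)}\) are linearly independent over \(F(C)\). In particular \(h^0((g-1)x)=1\) for general \(x\). For such \(x\), the divisor \(\Theta\) is smooth at \(\phi_0(x)\), and its tangent space is the annihilator of the differential vanishing on \((g-1)x\)~\cite[Chapters IV and VI]{ACGH}. This is the span of \(w(x),\dots,w^{(g-2)}(x)\).

If \(\partial\neq0\) were in the kernel, we could therefore write \(\partial=\sum_{i\leq q}c_iw^{(i)}\) with \(q\leq g-2\), \(c_i\in F(C)\), and \(c_q\neq0\). Differentiating gives a linear relation among \(w,\dots,w^{(q+1)}\) whose last coefficient is \(c_q\). This is a contradiction.
\end{proof}

By the lemma, we may choose a basis \(\partial_1,\dots,\partial_g\) of \(\Lie J\) such that the functions \(\gamma_a:=\phi_0^*(\partial_a\theta)\) lie in \(A\) and have linearly independent reductions. We use this basis as coordinates on \(\Lie J\) from now on. The lattice it spans is commensurable with \(\Lie\calJ\).

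For \(x_0\in U(R)\), define a power series on the residue disc of \(x_0\) by
\[
\Psi(t)=\sum_{j\geq 0}\Psi_jt^j:=\gamma(x)\cdot\log\xi(x),
\]
where \(\gamma=(\gamma_1,\dots,\gamma_g)\) and \(\log\colon J(\overline F)\to\Lie J\otimes\overline F\) is the \(p\)-adic logarithm. By~\eqref{eq:Log},
\begin{equation}\label{eq:PsiCoefficients}
\Psi_j=D_j\gamma(x_0)\cdot\log\xi(x_0)+\sum_{i=1}^{j}(D_{j-i}\gamma\cdot\lambda_i)(x_0).
\end{equation}

\begin{prop}\label{prop:Limit}
Let \(\nu>0\) be a rational number such that \(\min_j(\val\Psi_j+j\nu)\) is finite and is attained at least twice. Then for some \(n\) there is a point \(x\in W(\calL^n)\) in the residue disc of \(x_0\) with \(\val t(x)=\nu\). In particular, \(e_F\,e(x)\,\nu\in\Z\).
\end{prop}

\begin{proof}
Let \(n=n_0p^i\), where \(n_0\) is the order of \(\xi(\bar x_0)\) in \(\calJ(\overline\F)\). Then \(n\xi\) maps the residue disc into the formal group of \(\calJ\). So \(\theta(\phi_0(x)+n\xi(x))\) is a power series in \(t\) with integral coefficients. By~\eqref{eq:Linear}, for large \(i\) its zeros are Weierstrass points of \(\calL^n\).

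On the closed disc \(\val t\geq\nu\), the function \(\log\xi\) is bounded, and \(n\xi(x)=\exp(n\log\xi(x))\) for large \(i\). Since \(\theta(\phi_0(x))=0\), formula~\eqref{eq:Taylor} gives
\[
\frac1n\,\theta\bigl(\phi_0(x)+n\xi(x)\bigr)=\Psi(t)+O(|n|)
\]
uniformly on this disc. For large \(i\), the left hand side therefore has the same dominant terms as \(\Psi\) on the circle \(\val t=\nu\). There are at least two of them, so it has a zero on that circle. The last assertion holds because \(t(x)=u(x)-u(x_0)\) and \(u(x_0)\in F^{\ur}\).
\end{proof}

\subsection{The coefficients of the limiting equation}
For \(j\geq1\) put \(h_j=-\val(\lambda_j)\), and for \(N\geq1\) put \(H(N)=\max_{j\leq N}h_j\). By~\eqref{eq:Log} there is a constant \(c_1\) such that
\begin{equation}\label{eq:Upper}
h_j\leq\ord_p(j)+c_1\qquad\text{for all }j\geq 1.
\end{equation}
Thus large coefficients of the logarithm occur only at indices that are highly divisible by \(p\). We show that such coefficients exist, that they survive multiplication by \(\gamma\), and that the first term of~\eqref{eq:PsiCoefficients} can be kept small.

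\begin{lemma}\label{lem:Growth}
There is a constant \(\varepsilon>0\) such that \(H(N)\geq\varepsilon\log N\) for all large \(N\).
\end{lemma}

\begin{proof}
Fix one point \(x_0\in U(R)\) and let \(z(t)=\xi(x)-\xi(x_0)\). This is a point of the formal group of \(\calJ\) with coordinates in \(tR[[t]]\). Its reduction \(\bar z\) is nonzero, since \(\xi\) is nonconstant on \(Z\). Multiplication by \(p\) is finite on a semiabelian variety. So there is a constant \(q\geq 2\) such that it multiplies the order of vanishing of a formal arc by at most \(q\). Hence
\[
\ord_t(p^i\bar z)\leq q^i\ord_t(\bar z)\qquad\text{for all }i\geq0.
\]

Given \(N\), we can choose an integer \(0\leq i\leq\max(H(N),0)+O(1)\) such that the coefficients of \(p^i\log z\) of index at most \(N\) lie in \(p^2\Lie\calJ\otimes R\). The coefficient of \(y^\mu\) in the formal exponential lies in \(\frac1{\mu!}\OO\). So \(p^iz=\exp(p^i\log z)\) vanishes modulo \((p,t^{N+1})\). Therefore \(N<q^i\ord_t(\bar z)\), and the lemma follows.
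\end{proof}

\begin{lemma}\label{lem:NoCancellation}
There is a constant \(c_2\) such that \(\val(\gamma\cdot\lambda_j)=-h_j\) whenever \(h_j>c_2\).
\end{lemma}

\begin{proof}
The functions \(\bar\gamma_1,\dots,\bar\gamma_g\) are linearly independent and \(Z\) is geometrically irreducible. Their expansions at a geometric point of \(U_\F\) are therefore linearly independent. So there is an integer \(M\) such that the vectors \(D_i\bar\gamma\), \(0\leq i<M\), span \(\F(Z)^g\). Let \(c_2=c_1+\log_pM\).

Suppose that \(h_j>c_2\). Then \(\ord_p(j)>\log_pM\) by~\eqref{eq:Upper}. For \(0<i<M\) it follows that \(\ord_p(i+j)=\ord_p(i)\), and hence that \(h_{i+j}\leq c_2\). From the identity
\[
D_i\lambda_j=\binom{i+j}{i}\lambda_{i+j}
\]
we obtain \(\val(D_i\lambda_j)>\val(\lambda_j)\).

Scale \(\lambda_j\) by a power of \(\varpi\) so that it has valuation \(0\), and let \(\bar\lambda\neq0\) be the reduction. We have shown that \(D_i\bar\lambda=0\) for \(0<i<M\). If \(\bar\gamma\cdot\bar\lambda\) were zero, then the Leibniz rule would give \(D_i\bar\gamma\cdot\bar\lambda=0\) for all \(i<M\). This would force \(\bar\lambda=0\).
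\end{proof}

\begin{lemma}\label{lem:BasePoints}
There is a constant \(c_3\) such that the points \(x_0\in U(R)\) with \(\val\log\xi(x_0)\geq-c_3\) have infinitely many distinct reductions.
\end{lemma}

\begin{proof}
The \(p\)-primary part of \(\calJ(\overline\F)\) is the product of a finite group and finitely many copies of \(\Q_p/\Z_p\). Its automorphism group therefore has an open pro-\(p\) subgroup. It follows that if \(\F'/\F\) has sufficiently large prime degree, then \(\calJ(\F')\) and \(\calJ(\F)\) have the same \(p\)-primary part.

If \(\bar x_0\in U(\F')\), then the order \(n_0\) of \(\xi(\bar x_0)\) has bounded \(p\)-adic valuation. The point \(n_0\xi(x_0)\) lies in the kernel of reduction on \(\calJ(R)\), where the logarithm is bounded. So \(\log\xi(x_0)\) is bounded. Finally, \(\#U(\F')\) tends to infinity with \([\F':\F]\) by the Weil bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Local}}
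Consider the lower convex hull of the points \((j,-h_j)\), \(j\geq1\). By Lemma~\ref{lem:Growth} and~\eqref{eq:Upper}, the \(h_j\) are unbounded above and are at most \(\log_p j+c_1\). So the hull has infinitely many vertices, and its slopes are negative and tend to \(0\). Let \(j<j'\) be the abscissas of two consecutive vertices, and put
\[
h=h_j,\qquad h'=h_{j'},\qquad\nu=\frac{h'-h}{j'-j},\qquad \kappa=\min_{i\geq1}(-h_i+i\nu).
\]
The minimum \(\kappa\) is attained at both \(j\) and \(j'\). As \(j\to\infty\) we have \(h\to\infty\) and \(\nu\to 0\), and hence \(\kappa\to-\infty\). We take \(j\) so large that \(h>\max(c_2,c_3)\) and \(\kappa<-c_3\).

We first show that \(\nu\) is the valuation of a Weierstrass point. By Lemma~\ref{lem:NoCancellation}, the equalities
\[
\val(\gamma\cdot\lambda_j)(x_0)=-h,\qquad\val(\gamma\cdot\lambda_{j'})(x_0)=-h'
\]
hold whenever \(\bar x_0\) avoids a finite set. By Lemma~\ref{lem:BasePoints}, we may choose such an \(x_0\) with \(\val\log\xi(x_0)\geq-c_3\). The hull is strictly decreasing, so \(h_i<h\) for \(i<j\) and \(h_i<h'\) for \(i<j'\). Formula~\eqref{eq:PsiCoefficients} then gives
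\[
\val\Psi_j=-h,\qquad\val\Psi_{j'}=-h'.
\]
The same formula shows that for every \(i\geq0\),
\[
\val\Psi_i+i\nu\;\geq\;\min\Bigl(-c_3,\ \min_{1\leq l\leq i}(-h_l+l\nu)\Bigr)\;\geq\;\kappa .
\]
Thus \(\min_i(\val\Psi_i+i\nu)\) is attained at \(j\) and at \(j'\). By Proposition~\ref{prop:Limit}, some power of \(\calL\) has a Weierstrass point \(x\) with
\begin{equation}\label{eq:Denominator}
e_F\,e(x)\,\nu\in\Z.
\end{equation}

It remains to show that \(\ord_p(\nu)\to-\infty\) as \(j\to\infty\). By~\eqref{eq:Upper}, both \(j\) and \(j'\) have \(p\)-adic valuation at least \(h-c_1\). Hence
\[
\ord_p(j'-j)\geq h-c_1 .
\]
We now bound the numerator of \(\nu\). By Lemma~\ref{lem:Growth}, there is an index \(j''\leq\exp(O(h))\) with \(h_{j''}\geq h+1\). Necessarily \(j''>j\), and convexity gives \(\nu\geq1/j''\). Therefore
\[
j'\leq j+j''(h'-h)\leq h'\exp(O(h)).
\]
Since \(h'\leq\log_pj'+c_1\), this implies that \(h'=O(h)\). So \(e_F(h'-h)\) is a positive integer of size \(O(h)\), and
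\[
\ord_p(\nu)\leq-h+O(\log h).
\]
Together with~\eqref{eq:Denominator}, this shows that \(\ord_pe(x)\) is unbounded.\qed

\subsection{Proof of Theorem~\ref{thm:IntroEveryPrime}}\label{sec:ProofOfMain}
By the semistable reduction theorem, there is a finite extension \(F/K_v\) over which \(C\) satisfies the hypotheses of Theorem~\ref{thm:Local}. Each set \(W(\calL^n)\) is finite and defined over \(K\), so the points produced by that theorem are algebraic over \(K\). For such a point \(x\) we have
\[
e(x)\,e(F/K_v)=e_v(x)\,e\bigl(F(x)/K_v(x)\bigr),
\]
and the last factor is at most \([F:K_v]\). Since \(\ord_pe(x)\) is unbounded, so is \(\ord_pe_v(x)\).\qed

\begin{thebibliography}{ACGH85}

\bibitem[Ami14]{Amini} O.~Amini, \emph{Equidistribution of Weierstrass points on curves over non-Archimedean fields}, arXiv:1412.0926.

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

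\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Box92]{Boxall} J.~Boxall, \emph{Autour d'un probl\`eme de Coleman}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 1063--1066.

\bibitem[Bur92]{Burnol} J.-F.~Burnol, \emph{Weierstrass points on arithmetic surfaces}, Invent. Math. \textbf{107} (1992), 421--432.

\bibitem[Col85]{Coleman-Chabauty} R.~F.~Coleman, \emph{Effective Chabauty}, Duke Math. J. \textbf{52} (1985), 765--770.

\bibitem[Col87]{Coleman-Ramified} R.~F.~Coleman, \emph{Ramified torsion points on curves}, Duke Math. J. \textbf{54} (1987), 615--640.

\bibitem[Hru01]{Hrushovski} E.~Hrushovski, \emph{The Manin--Mumford conjecture and the model theory of difference fields}, Ann. Pure Appl. Logic \textbf{112} (2001), 43--115.

\bibitem[Mum75]{Mumford} D.~Mumford, \emph{Curves and their Jacobians}, University of Michigan Press, 1975.

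\bibitem[Nee84a]{Neeman-Distribution} A.~Neeman, \emph{The distribution of Weierstrass points on a compact Riemann surface}, Ann. of Math. (2) \textbf{120} (1984), 317--328.

\bibitem[Nee84b]{Neeman-CharP} A.~Neeman, \emph{Weierstrass points in characteristic \(p\)}, Invent. Math. \textbf{75} (1984), 359--376.

\bibitem[PR02]{PR} R.~Pink and D.~Roessler, \emph{On Hrushovski's proof of the Manin--Mumford conjecture}, Proceedings of the ICM (Beijing, 2002), Vol.~I, 539--546; arXiv:math/0212408.

\bibitem[Ray83]{Raynaud} M.~Raynaud, \emph{Courbes sur une vari\'et\'e ab\'elienne et points de torsion}, Invent. Math. \textbf{71} (1983), 207--233.

\bibitem[Roe05]{Roessler} D.~Roessler, \emph{A note on the Manin--Mumford conjecture}, Number fields and function fields---two parallel worlds, Progr. Math. \textbf{239}, Birkh\"auser, 2005; arXiv:math/0409083.

\bibitem[Sca98]{Scanlon} T.~Scanlon, \emph{\(p\)-adic distance from torsion points of semi-abelian varieties}, J. Reine Angew. Math. \textbf{499} (1998), 225--236.

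\bibitem[Sil90]{Silverman} J.~H.~Silverman, \emph{Some arithmetic properties of Weierstrass points: hyperelliptic curves}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{21} (1990), 11--50.

\bibitem[SV86]{SV} K.-O.~St\"ohr and J.~F.~Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\end{thebibliography}

\end{document}
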